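\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Mp}{\mathcal{M}^+}
\newcommand{\Lu}{\mathcal{L}_u}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title[A short proof of foliated Schwarz symmetry]{A short proof of foliated Schwarz symmetry for viscosity solutions of fully nonlinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Fully nonlinear elliptic equations, principal eigenvalue, foliated Schwarz symmetry, first moment}
\subjclass[2020]{35J60, 35B06}

\begin{abstract}
We give a short proof of a theorem of Birindelli, Leoni and Pacella on rotationally invariant equations $F(x,D^2u)+f(|x|,u)=0$ in a ball or an annulus. It states that, when $f$ is convex in $u$, a viscosity solution of the Dirichlet problem is foliated Schwarz symmetric as soon as $\Mp+\frac{\partial f}{\partial u}(|x|,u)$ has nonnegative principal eigenvalue in one half domain. The proof combines one connectedness lemma with an identity for the first moment $\int u(x)\,x\,dx$, which turns out to give the symmetry axis. It uses no derivatives of $u$, no boundary point lemma and no auxiliary characterization of foliated Schwarz symmetry.
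\end{abstract}
\maketitle

\section{Introduction}

This note is concerned with the symmetry of viscosity solutions of
\begin{equation}\label{eq1}
\left\{\begin{array}{c}
-F(x, D^2u)= f(|x|,u)\quad \hbox{ in } B\, ,\\[1ex]
u=0 \quad \hbox{ on } \partial B\, ,
\end{array}\right.
\end{equation}
where $B\subset\R^n$, $n\geq2$, is a ball or an annulus centered at the origin, and $F$ is uniformly elliptic and invariant under the orthogonal group $O(n)$.

For positive solutions in a ball, and under a monotonicity condition in $x$, moving planes give radial symmetry, see Gidas, Ni and Nirenberg \cite{GNN} and, in the viscosity setting, Da Lio and Sirakov \cite{DLS}. Outside that situation radial symmetry often fails, and the following property takes its place.

\begin{definition}
A function $u\in C(\overline B)$ is foliated Schwarz symmetric with respect to $p\in S^{n-1}$ if, on each sphere centered at the origin, $u(x)$ is a nonincreasing function of the angle between $x$ and $p$.
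\end{definition}

For the Laplacian, this symmetry was derived from convexity and spectral assumptions by Pacella \cite{P}, Pacella and Weth \cite{PW}, and Gladiali, Pacella and Weth \cite{GPW}. Birindelli, Leoni and Pacella \cite{BLP} found that for \eqref{eq1} the linearization can be replaced by
$$
\Lu=\Mp+f'(|x|,u)\, ,\qquad f'=\frac{\partial f}{\partial u}\, ,
$$
where $\Mp$ is Pucci's maximal operator. For $e\in S^{n-1}$, write $B(e)=\{x\in B: x\cdot e>0\}$ and $\sigma_e(x)=x-2(x\cdot e)e$, and let $\lambda_1^+$ denote the principal eigenvalue associated with positive eigenfunctions. We prove their main result \cite[Theorem 1.2]{BLP}, under their standing hypotheses, which are recalled in Section \ref{prel}. The last sentence of the statement is a by-product of our argument.

\begin{theorem}\label{main}
Let $F$ satisfy \eqref{ue}--\eqref{inv}, let $f(|x|,\cdot)$ be convex, and let $u\in C(\overline B)$ be a viscosity solution of \eqref{eq1}. If
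$$
\lambda_1^+(\Lu,B(e))\geq0\quad\hbox{for some } e\in S^{n-1}\, ,
$$
then $u$ is foliated Schwarz symmetric. More precisely, either $u$ is radial, or
$$
m:=\int_B u(x)\,x\,dx\neq0
$$
and $u$ is foliated Schwarz symmetric with respect to $m/|m|$, with strict angular monotonicity in $B$.
\end{theorem}

The proof in \cite{BLP} has two branches. If $u=u\circ\sigma_e$, the equation is differentiated in the angular variables, using $u\in C^1(\overline B)$. Otherwise, hyperplanes are rotated, as in \cite{PW}, until they reach a position of symmetry. The sign of an angular derivative is then found by Hopf's lemma and a maximum principle in a wedge. Both branches end by converting signs of derivatives into reflection inequalities and invoking a characterization due to Brock \cite{Br}. For classical solutions, Salda\~na and Weth \cite{SW} showed without angular derivatives that one nontrivial reflection inequality implies foliated Schwarz symmetry. They rely on an analysis of the positions where the rotation stops \cite[Section 3]{SW}, and their result does not cover the first branch.

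Two observations remove these steps. First, a normalized limit of reflected differences provides a starting position whether or not $u=u\circ\sigma_e$, so there is only one branch. Second, a nontrivial reflection inequality forces $m\neq0$, while every symmetry hyperplane of $u$ contains $m$. Hence the rotation cannot stop within an open hemisphere of directions that is known in advance, and the reflection inequalities for these directions are already the conclusion of the theorem. No stopping position has to be examined.

The individual tools are not new. The inequality in Lemma \ref{refl} is that of \cite{P,BLP}. Lemma \ref{clopen} is the continuation argument of Berestycki and Nirenberg \cite{BN} in topological form, and its use along a segment is a version of the usual proof that principal eigenvalues are simple, see \cite{BNV}. Reflected differences are transported to a fixed half domain also in \cite{FSW}. That symmetry hyperplanes contain the barycenter is a familiar remark in moving plane arguments, although we have not seen it used to control rotating planes.

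Section \ref{prel} lists the hypotheses and the general facts that we need, none of which concerns symmetry. Section \ref{sign} contains two short lemmas, and Theorem \ref{main} is proved in Section \ref{proof}.

\section{Preliminaries on viscosity solutions}\label{prel}

Differential inequalities are meant in the viscosity sense \cite{CC,CIL}. Let $\mathcal S_n$ be the space of symmetric $n\times n$ matrices, with the operator norm. We assume that $F:B\times\mathcal S_n\to\R$ is continuous and that, for some $0<\alpha\leq\beta$ and $L>0$,
\begin{gather}
\alpha\,{\rm tr}P\leq F(x,M+P)-F(x,M)\leq\beta\,{\rm tr}P\, ,\label{ue}\\
|F(x,M)-F(y,M)|\leq L\,\|M\|\,|x-y|\, ,\label{lip}\\
F(g^tx,g^tMg)=F(x,M)\, ,\label{inv}
\end{gather}
for all $x,y\in B$, $M,P\in\mathcal S_n$ with $P\geq0$, and $g\in O(n)$. Pucci's operator is $\Mp(M)=\sup\{{\rm tr}(AM):\alpha I\leq A\leq\beta I\}$, and \eqref{ue} gives $F(x,M+N)\leq F(x,M)+\Mp(N)$ for all $N\in\mathcal S_n$.

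As in \cite{BLP}, $f$ is of class $C^1$, and the coefficient
$$
c(x):=f'(|x|,u(x))
$$
of $\Lu$ is understood to be continuous up to the boundary, as the definition of the eigenvalue there requires. The number $\lambda_1^+(\Lu,D)$ is the supremum of those $\lambda$ for which some $\varphi\in C(\overline D)$, positive in $D$, satisfies $-\Mp(D^2\varphi)\geq(c+\lambda)\varphi$ in $D$.

From now on we fix
$$
D=B(e)\, ,\qquad \sigma=\sigma_e\, ,\qquad \Lambda=\sup_B|c|\, .
$$
The set $D$ is connected and satisfies a uniform exterior ball condition, so the following standard results apply.

\begin{proposition}\label{std}
In {\rm (i)--(iii)}, $z\in C(\overline D)$ and $z=0$ on $\partial D$.
\begin{itemize}
\item[(i)] If $-\Mp(D^2z)\leq\Lambda|z|$ and $z\leq0$ in $D$, then $z<0$ in $D$ or $z\equiv0$.
\item[(ii)] There is $\delta>0$, independent of $z$, such that $z\leq0$ whenever $-\Mp(D^2z)\leq\Lambda|z|$ in $D$ and ${\rm meas}\,\{z>0\}<\delta$.
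\item[(iii)] The functions $z$ satisfying both inequalities $-\Mp(D^2(\pm z))\leq\Lambda$ in $D$ form a precompact subset of $C(\overline D)$.
\item[(iv)] The inequality $-\Mp(D^2z)\leq h$, for continuous $z$ and $h$, is preserved under locally uniform limits of $z$ and $h$.
\item[(v)] There is $\phi\in C(\overline D)$, positive in $D$ and zero on $\partial D$, such that $-\Mp(D^2\phi)=\big(c+\lambda_1^+(\Lu,D)\big)\phi$ in $D$.
\end{itemize}
\end{proposition}

Here (i) is the strong maximum principle \cite{BDL}. Statement (ii) is the maximum principle in small domains: the Alexandrov--Bakelman--Pucci estimate \cite[Theorem 3.2]{CC}, applied to $z^+$ extended by zero, gives $\sup z^+\leq C\Lambda\,({\rm meas}\,\{z>0\})^{1/n}\sup z^+$. Statement (iii) is the interior H\"older estimate \cite[Proposition 4.10]{CC} combined with a boundary barrier, see \cite[Proposition 4.2]{CKLS}. For (iv) see \cite[Proposition 2.9]{CC}, and for (v) see \cite[Section 4]{BD}.

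We also need to subtract viscosity inequalities. The next lemma is well known, see \cite[Theorem 5.3]{CC} and \cite[Proposition 2.1]{DLS}, and is immediate for $C^2$ functions. For completeness we include the argument, which goes back to Ishii and Lions \cite{IL}.

\begin{lemma}\label{diff}
Let $G$ be a continuous operator satisfying \eqref{ue} and \eqref{lip}, and let $v_i,h_i\in C(D)$. If $-G(x,D^2v_1)\leq h_1$ and $-G(x,D^2v_2)\geq h_2$ in $D$, then $-\Mp(D^2(v_1-v_2))\leq h_1-h_2$ in $D$.
\end{lemma}

\begin{proof}
Let $v_1-v_2-\psi$ have a strict local maximum at $x_0$, with $\psi\in C^2$. By \cite[Lemma 3.1 and Theorem 3.2]{CIL}, as $\varepsilon\to0$ there are points $x,y\to x_0$ with $|x-y|^2=o(\varepsilon)$, and $X,Y\in\mathcal S_n$ of norm at most $3/\varepsilon$, such that
\begin{gather*}
-G(x,X+D^2\psi(x))\leq h_1(x)\, ,\qquad -G(y,Y)\geq h_2(y)\, ,\\
X\xi\cdot\xi-Y\eta\cdot\eta\leq 3|\xi-\eta|^2/\varepsilon\qquad\forall\,\xi,\eta\in\R^n .
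\end{gather*}
Taking $\eta=\xi$ gives $X\leq Y$. Taking $|\xi|=1$ and $\eta=(1\pm s)\xi$ then gives $2s\|Y\|\leq{\rm tr}(Y-X)+6s^2/\varepsilon$ for $s\geq0$. With $s=L|x-y|/(2\alpha)$ we get
$$
G(x,X)-G(y,Y)\leq L\|Y\||x-y|-\alpha\,{\rm tr}(Y-X)\leq 6\alpha s^2/\varepsilon=o(1)\, .
$$
Thus $h_2(y)-h_1(x)\leq\Mp(D^2\psi(x))+o(1)$, and we let $\varepsilon\to0$.
\end{proof}

\section{Reflected differences and their sign}\label{sign}

We work in the following two sets, with the topology of uniform convergence:
\begin{align*}
\cC&=\{z\in C(\overline D)\, :\, z=0\hbox{ on }\partial D\, ,\ -\Mp(D^2z)\leq\Lambda|z|\hbox{ in }D\}\, ,\\
\cN&=\{z\in\cC\, :\, z<0\hbox{ in }D\}\, .
\end{align*}
For $g\in O(n)$ we set
$$
w_g(x)=u(gx)-u(g\sigma x)\, ,\qquad x\in\overline D\, .
$$
This compares $u$ with its reflection in the direction $ge$, on the fixed domain $D$. The map $g\mapsto w_g$ is continuous, since $u$ is uniformly continuous, and $w_{g\sigma}=-w_g$.

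\begin{lemma}\label{refl}
Under the assumptions of Theorem \ref{main}, every $w_g$ belongs to $\cC$ and satisfies
\begin{gather}
-\Mp(D^2w_g)\leq(c\circ g)\,w_g\quad\hbox{in }D\, ,\label{sub}\\
\int_D w_g(x)\,(x\cdot e)\,dx=m\cdot ge\, .\label{mom}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{inv}, both $u\circ g$ and $u\circ g\sigma$ solve \eqref{eq1}. Hence \eqref{sub} follows from Lemma \ref{diff} and the convexity inequality $f(r,a)-f(r,b)\leq f'(r,a)(a-b)$. Since $w_g=0$ on $\partial D$, we have $w_g\in\cC$. Finally, changing variables by $\sigma$ and then by $g$, the integral in \eqref{mom} equals $\int_Bu(gx)\,(x\cdot e)\,dx=m\cdot ge$.
\end{proof}

\begin{lemma}\label{clopen}
The set $\cN$ is open and closed in $\cC\setminus\{0\}$. In particular, a continuous path in $\cC\setminus\{0\}$ which starts in $\cN$ stays in $\cN$.
\end{lemma}

\begin{proof}
Closedness follows from Proposition \ref{std} (i). For openness, fix a compact set $K\subset D$ with ${\rm meas}(D\setminus K)<\delta$. Any $z\in\cC$ close enough to a given element of $\cN$ is negative on $K$. Then $z\leq0$ by Proposition \ref{std} (ii), and $z\in\cN$ by (i).
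\end{proof}

\section{Foliated Schwarz symmetry via the first moment}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Radial functions are foliated Schwarz symmetric, so we assume that $u$ is not radial.

\smallskip
\emph{Step 1. There are $g_k\to I$ in $O(n)$, possibly all equal to $I$, with $w_{g_k}\not\equiv0$.}

Otherwise $u\circ g=u\circ g\sigma$ in $B$ for all $g$ near $I$, including $g=I$. Let $R_t$ be the rotation by the angle $t$ in any two-dimensional plane containing $e$. Since $R_t\sigma=\sigma R_{-t}$, for small $t$ we have
$$
u\circ R_t=u\circ R_t\sigma=u\circ\sigma R_{-t}=u\circ R_{-t}\, .
$$
So $u$ is invariant under $R_{2t}$ for small $t$ and, by iteration, for all $t$. Every $x$ is carried to $|x|e$ by such a rotation, so $u$ would be radial.

\smallskip
\emph{Step 2. There is $h\in O(n)$ with $w_h\in\cN$.}

Let $v_k=w_{g_k}/\|w_{g_k}\|_\infty$. Both $v_k$ and $-v_k$ lie in $\cC$. By Proposition \ref{std} (iii), along a subsequence $v_k\to v$ uniformly, with $\|v\|_\infty=1$ and $v=0$ on $\partial D$. By \eqref{sub}, Proposition \ref{std} (iv), (v), and the hypothesis $\lambda_1^+(\Lu,D)\geq0$,
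$$
-\Mp(D^2v)\leq c\,v\, ,\qquad -\Mp(D^2\phi)\geq c\,\phi\qquad\hbox{in }D\, .
$$
Since $\Mp$ is positively homogeneous, Lemma \ref{diff} with $G=\Mp$ shows that
$$
z_t=t\,v-(1-t)\,\phi\, ,\qquad 0\leq t\leq1\, ,
$$
satisfies $-\Mp(D^2z_t)\leq c\,z_t$. This is therefore a path in $\cC$ from $-\phi\in\cN$ to $v$. If it avoids $0$, then $v\in\cN$ by Lemma \ref{clopen}. If it meets $0$, then $v$ is a positive multiple of $\phi$, and $-v\in\cN$. As $\cN$ is open, $v_k$ or $-v_k$ belongs to $\cN$ for some large $k$. We take $h=g_k$ or $h=g_k\sigma$ accordingly.

\smallskip
\emph{Step 3. We have $m\neq0$ and, for $x,y\in B$ with $|x|=|y|$,}
\begin{equation}\label{goal}
m\cdot x<m\cdot y\quad\Longrightarrow\quad u(x)<u(y)\, .
\end{equation}

By Step 2 and \eqref{mom}, $m\cdot he<0$, so $m\neq0$. Given $x,y$ as in \eqref{goal}, the unit vector $\nu=(x-y)/|x-y|$ also satisfies $m\cdot\nu<0$. Thus $he$ and $\nu$ lie in the same open hemisphere. Rotating $he$ to $\nu$ along the shortest arc, we obtain a continuous path $h_t\in O(n)$, $0\leq t\leq1$, with
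$$
h_0=h\, ,\qquad h_1e=\nu\, ,\qquad m\cdot h_te<0\quad\hbox{for all }t\, .
$$
By \eqref{mom}, no $w_{h_t}$ vanishes identically, so $w_{h_1}\in\cN$ by Lemma \ref{clopen}. The point $\xi=h_1^{-1}x$ lies in $D$, because $\xi\cdot e=x\cdot\nu=|x-y|/2>0$. Moreover $h_1\sigma\xi=x-2(x\cdot\nu)\nu=y$. Hence $u(x)-u(y)=w_{h_1}(\xi)<0$, which is \eqref{goal}.

\smallskip
Finally, let $x\neq y$ be points of $B$ with $|x|=|y|$ and $m\cdot x=m\cdot y$. Neither lies on the axis $\R m$. Moving $y$ slightly towards $m$ along its sphere, we get $u(x)\leq u(y)$ from \eqref{goal} and continuity, and exchanging $x$ and $y$ gives equality. So, on each sphere in $B$ centered at the origin, $u$ is a strictly increasing function of $m\cdot x$. Since $u=0$ on $\partial B$, the theorem is proved.
\end{proof}

\begin{remark}
{\rm Under the assumptions of Theorem \ref{main}, $u$ is radial if and only if the $n$ integrals $\int_Bu(x)\,x_i\,dx$ vanish.}
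\end{remark}

\begin{remark}
{\rm Suppose that $f$ is not convex, but that $|f'(|x|,s)|$ is bounded for $x\in B$ and $|s|\leq\|u\|_\infty$, and let $\Lambda$ be such a bound. Then \eqref{sub} holds with $c\circ g$ replaced by
$$
c_g(x)=\int_0^1f'\big(|x|,s\,u(gx)+(1-s)\,u(g\sigma x)\big)\,ds\, ,
$$
so that still $w_g\in\cC$. Step 3 alone shows that one nontrivial reflection inequality implies foliated Schwarz symmetry, which is a viscosity version of \cite[Corollary 1.2 (i)]{SW}. If instead $u=u\circ\sigma_e$ and $\lambda_1^+(\Lu,B(e))\geq0$, then $c_g\to c$ locally uniformly as $g\to I$, and the whole proof applies. This recovers the first assertion of \cite[Theorem 4.4]{BLP}.}
\end{remark}

\end{document}
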